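\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\dist}{{\rm dist}}
\numberwithin{equation}{section}

\title[A Pohozaev inequality under nonnegative Ricci curvature]
{A Pohozaev inequality under nonnegative Ricci curvature\\ and a Liouville-type theorem\\ for general subcritical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $-\Delta_pu=f(u)$ has no positive solution on a complete manifold with nonnegative Ricci curvature if $0<s\,f(s)\le\theta\int_0^sf$ for some $\theta$ below the Sobolev exponent. No monotonicity is required of $f$, and nothing is required of $u$ at infinity. The theorem extends to non-homogeneous operators and to cooperative gradient systems. Its proof rests on the fact that one half of the Pohozaev identity is a consequence of the Heintze--Karcher comparison theorem. For finite energy solutions, equality in the resulting inequality characterizes radial solutions on Euclidean space.
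\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Blow-up arguments for superlinear elliptic equations depend on knowing that the limiting equation has no positive entire solution. The model result is due to Gidas and Spruck \cite{GS}: the equation $-\Delta u=u^a$ has no positive solution if $1<a<(n+2)/(n-2)$. They proved this not only on $\R^n$, but on every complete $n$-dimensional manifold with nonnegative Ricci curvature.

For a nonlinearity $f$ which is not a power, subcriticality can be understood in two ways. One can ask that $f$ itself increases more slowly than a subcritical power, at every point. Or one can ask this only of the primitive of $f$. The second condition is much weaker, and it is the one that appears in the Pohozaev identity. The Riemannian Liouville theorems that reach the Sobolev exponent are proved by differentiating the equation and applying Bochner's formula, and they use conditions of the first kind. This paper addresses the question of whether the second condition suffices.

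We show in Theorem \ref{thm scalar} that it does. The obstacle is that a manifold with $\Ric\ge0$ has neither reflections nor a dilation vector field, so that moving planes and the Pohozaev identity are both unavailable. We find that the identity nevertheless survives as an \emph{inequality}, and in the direction needed for non-existence.

In Section \ref{section poho intro} we state this inequality, together with its equality case and a rigidity theorem for the critical exponent (Theorem \ref{thm poho}). In Section \ref{section systems} we state our main result, Theorem \ref{thm main}, which extends Theorem \ref{thm scalar} to operators without homogeneity and to systems.

\subsection{Subcriticality in the Euclidean case}
Let $1<p<n$ and $p^*=np/(n-p)$, and consider
\begin{equation}\label{eq}
-\Delta_pu=f(u)\,,\qquad u>0\,,
\end{equation}
where $\Delta_pu=\Div(|\na u|^{p-2}\na u)$. We always assume that
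\begin{equation}\label{f basic}
f\in C^0([0,\infty))\,,\qquad\mbox{$f$ is positive and locally H\"older continuous on $(0,\infty)$}\,,
\end{equation}
and we set $F(s)=\int_0^sf$. A solution on $\R^n$ with enough decay satisfies the \emph{Pohozaev identity} \cite{Poh,PS}
\begin{equation}\label{poho id}
p^*\int_{\R^n}F(u)=\int_{\R^n}|\na u|^p=\int_{\R^n}u\,f(u)\,.
\end{equation}
Hence there is no such solution if
\begin{equation}\label{sub}
s\,f(s)\le\theta\,F(s)\qquad\forall s>0\,,\qquad\mbox{for some $\theta<p^*$}\,.
\end{equation}
Conditions of this type are classical in the study of radial solutions; see Ni and Serrin \cite{NS}. For solutions with no symmetry and no decay, the usual hypothesis is instead
\begin{equation}\label{mono}
s^{1-\theta}f(s)\quad\mbox{is non-increasing}\,.
\end{equation}
This is the notion of subcriticality, with $\theta<p^*$, in the extension of the Gidas--Spruck theorem to the $p$-Laplacian by Serrin and Zou \cite{SZ}. When $p=2$, reflection methods allow one to take $\theta=2^*$ in \eqref{mono}, the standard bubbles being then the only solutions \cite{Bianchi,LZ}. Also for $p=2$, Quittner and Souplet \cite{QS} obtained Liouville theorems on $\R^n$ for certain nonlinearities violating \eqref{mono}. For recent anisotropic results we refer to \cite{LWY,CDGL}.

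\subsection{The Riemannian setting and the Liouville theorem}
From now on $M$ is a smooth, complete, connected Riemannian manifold without boundary, of dimension $n\ge2$. By a \emph{solution} we mean a weak solution of class $C^1$. Locally bounded weak solutions have this regularity \cite{Lieb}. The results of Serrin and Zou were extended to manifolds with $\Ric\ge0$ by He, Sun and Wang \cite{HSW}. To our knowledge, the following theorem was not known on such manifolds even for the Laplacian.

\begin{theorem}\label{thm scalar}
Let $\Ric\ge0$ on $M$, let $1<p<n$, and let $f$ satisfy \eqref{f basic} and \eqref{sub}. Then \eqref{eq} has no solution on $M$.
\end{theorem}

\begin{remark}
{\rm The Aubin--Talenti functions on $\R^n$ show that $\theta=p^*$ cannot be allowed. Condition \eqref{mono} implies $sf\le\theta F$ by integration, but the converse is far from true. For example, let
\[
f(s)=s^{a-1}\big(1+b\,\sin(\lambda\log s)\big)\,,\qquad a>1\,,\quad 0<b<1\,,\quad a(1+b)<p^*\,.
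\]
Then $F(s)\ge s^a(1/a-b/\lambda)$, so \eqref{sub} holds for all large $\lambda$, while $\sup sf'/f\to\infty$ as $\lambda\to\infty$. Notice also that $f$ need not be superlinear at infinity.}
\end{remark}

Let us describe the argument when $p=2$. For a point $y\in M$ we consider
\[
U(r)=\min_{\overline{B_r(y)}}u\,.
\]
Minima over balls are a familiar tool for supersolutions (see \cite{Caff,AS}), and it is well known that $U$ is a supersolution of the radial Euclidean equation. We use the more precise inequality
\begin{equation}\label{intro ode}
U''+H\,U'+f(U)\le0\,,
\end{equation}
where $H\le(n-1)/r$ is the mean curvature of the level set of $u$ at a point where the minimum is attained. Multiplying by $-U'$ and integrating in $r$, we bound $F(u(y))+|\na u(y)|^2/2$ by an integral of $H\,|\na u|$ over the projections of $y$ onto the lower level sets of $u$.

The key step is to \emph{integrate this bound with respect to the center $y$}. The centers that project onto a given point of a level set lie on a normal geodesic. By the comparison theorem of Heintze and Karcher \cite{HK}, their volume per unit area is at most $(n-1)/(nH)$ when $H>0$. This is the estimate by which Montiel and Ros \cite{MR} proved Alexandrov's theorem. Applied to all level sets at once, it cancels the mean curvature in \eqref{intro ode} and leaves
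\[
\int_M F(u)+\frac{|\na u|^2}2\le\frac{n-1}n\int_M|\na u|^2\,,
\]
which is one half of the first identity in \eqref{poho id}. The computation can be localized, because long normal geodesics start only from points where $u$ and $\na u$ are small. This is why no condition at infinity is needed.

\subsection{The Pohozaev inequality and the critical case}\label{section poho intro}
For solutions of finite energy, the inequality just described holds with no subcriticality assumption, and it is rigid.

\begin{theorem}\label{thm poho}
Let $\Ric\ge0$ on $M$, let $1<p<n$, let $f$ satisfy \eqref{f basic}, and let $u$ be a solution of \eqref{eq} with $\int_M|\na u|^p<\infty$.

\medskip
\noindent (i) We have
\begin{equation}\label{poho ineq}
p^*\int_MF(u)\le\int_M|\na u|^p=\int_Mu\,f(u)\,,
\end{equation}
with equality if and only if $M$ is isometric to $\R^n$ and $u$ is radial about some point.

\medskip
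\noindent (ii) If $s\,f(s)\le p^*F(s)$ for every $s>0$, then $M$ is isometric to $\R^n$, $f(s)$ is a multiple of $s^{p^*-1}$ on the range of $u$, and for some $a,b>0$ and $x_0\in\R^n$,
\[
u(x)=\big(a+b\,|x-x_0|^{p/(p-1)}\big)^{-(n-p)/p}\,.
\]
\end{theorem}

For the pure power $f(s)=s^{p^*-1}$, rigidity results like (ii) have been obtained from Bochner's formula; see \cite{CM,FMM,SW}, where in several cases the energy assumption is weakened or removed. For general $f$ we do not prove that it can be removed from (ii).

\subsection{A Liouville theorem for general operators and systems}\label{section systems}
The proof of Theorem \ref{thm scalar} does not use the homogeneity of $\Delta_p$. We say that $A$ is \emph{admissible with exponents $(p,q)$}, where $1<p<n$ and $p\le q<\infty$, if $A\in C^0([0,\infty))\cap C^2((0,\infty))$, $A(0)=0$, and
\begin{equation}\label{admissible}
A(t)>0\,,\qquad p-1\le\frac{t\,A'(t)}{A(t)}\le q-1\qquad\forall t>0\,.
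\end{equation}
We then set
\[
\Delta_Au=\Div\Big(A(|\na u|)\frac{\na u}{|\na u|}\Big)\,.
\]
We say that $F\in C^1([0,\infty)^N)$ is a \emph{cooperative potential} if $F(0)=0$, $\na F$ is locally H\"older continuous on $(0,\infty)^N$, and, for every $i$,
\begin{equation}\label{coop}
\mbox{$\pa_iF(s)>0$ whenever $s_i>0$}\,,\qquad\mbox{$\pa_iF$ is non-decreasing in $s_j$ for $j\ne i$}\,.
\end{equation}

\begin{theorem}[Liouville theorem under the Pohozaev condition]\label{thm main}
Let $\Ric\ge0$ on $M$. For $i=1,\dots,N$, let $A_i$ be admissible with exponents $(p_i,q_i)$, and let $F$ be a cooperative potential such that, for some $\vartheta<1$,
\begin{equation}\label{sub system}
\sum_{i=1}^N\frac{s_i\,\pa_iF(s)}{p_i^*}\le\vartheta\,F(s)\qquad\forall s\in[0,\infty)^N\,.
\end{equation}
Then the system
\begin{equation}\label{system}
-\Delta_{A_i}u_i=\pa_iF(u_1,\dots,u_N)\,,\qquad u_i>0\,,\qquad i=1,\dots,N\,,
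\end{equation}
has no solution on $M$.
\end{theorem}

\begin{remark}
{\rm Theorem \ref{thm scalar} is the case $N=1$, $A(t)=t^{p-1}$. The upper exponents $q_i$ are unrestricted. Thus, for every $q>p$, the equation $-\Delta_pu-\Delta_qu=u^a$ has no positive solution on $M$ if $0\le a<p^*-1$. The theorem also covers the Schr\"odinger system
\[
-\Delta u_i=\sum_j\beta_{ij}\,u_i^a\,u_j^{a+1}\,,\qquad 0<a<\frac2{n-2}\,,\quad n\ge3\,,
\]
with $\beta_{ij}=\beta_{ji}\ge0$ and $\beta_{ii}>0$. On $\R^n$, cooperative semilinear systems were treated with moving spheres by Reichel and Zou \cite{RZ}.}
\end{remark}

\section{Basic facts on operators and level sets}\label{section basic}

We assume $\Ric\ge0$ throughout, and denote by $|D|$ the volume of $D\subset M$. By the Bishop--Gromov theorem, $|B_r(y)|/r^n$ is non-increasing in $r$. By Buser's inequality \cite{Buser} and its self-improvement \cite{HaKo}, for every ball $B$ of radius $r$ and every Lipschitz function $\zeta$ with mean value $\zeta_B$ on $B$,
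\begin{equation}\label{sobolev}
\Big(\frac1{|B|}\int_B|\zeta-\zeta_B|^{n/(n-1)}\Big)^{(n-1)/n}\le\frac{C(n)\,r}{|B|}\int_B|\na\zeta|\,.
\end{equation}
To an admissible $A$ we associate
\[
K(t)=t\,A(t)\,,\qquad\Phi(t)=\int_0^tA\,,\qquad E(t)=K(t)-\Phi(t)\,,
\]
so that $E'(t)=t\,A'(t)$. By \eqref{admissible}, for $t\ge0$ and $\lambda\ge1$,
\begin{equation}\label{growth}
\lambda^pK(t)\le K(\lambda t)\le\lambda^qK(t)\,,\qquad\frac Kq\le\Phi\le\frac Kp\,,\qquad E\ge\Big(1-\frac1p\Big)K\,.
\end{equation}
Since $A$ is increasing,
\begin{equation}\label{young}
s\,A(t)\le K(s)+K(t)\qquad\forall s,t\ge0\,.
\end{equation}

In the rest of this section $u\in C^1(M)$ is a weak solution of
\begin{equation}\label{super}
-\Delta_Au=h\,,\qquad u>0\,,\qquad\mbox{with $h$ positive and locally H\"older continuous}\,.
\end{equation}
Each component of a solution of \eqref{system} is of this kind. On the open set $\RR=\{\na u\ne0\}$ the equation is locally uniformly elliptic, so $u\in C^2(\RR)$ by the classical regularity theory \cite{GT}. On $\RR$ we set
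\[
w=|\na u|\,,\qquad\nu=-\frac{\na u}{|\na u|}\,,\qquad H=\Div\nu\,.
\]
Thus $\Sigma_t=\RR\cap\{u=t\}$ is a $C^2$ hypersurface, $\nu$ points out of $\{u>t\}$, and $H$ is the mean curvature of $\Sigma_t$. On $\RR$ the equation reads
\begin{equation}\label{split}
h=A'(w)\,\pa_\nu w+A(w)\,H\,,\qquad\mbox{where}\quad\pa_ew=-\na^2u(\nu,e)\quad\mbox{for every vector $e$}\,.
\end{equation}

The following form of Hopf's lemma keeps all our computations inside $\RR$.

\begin{lemma}\label{lemma hopf}
If $u>t$ in $B_r(y)$, $d(x,y)=r$ and $u(x)=t$, then $x\in\RR$. Moreover, $u$ has no local minimum.
\end{lemma}

\begin{proof}
Moving $y$ towards $x$ along a minimizing geodesic, and reducing $r$ accordingly, we can assume that $\rho=d(y,\cdot)$ is smooth on the annulus $\{r/2\le\rho\le r\}$. Let
\[
v=t+\int_\rho^rA^{-1}(\e\,s^{1-n})\,ds\,.
\]
By Laplacian comparison, $\Delta_Av=\e\rho^{1-n}\big((n-1)/\rho-\Delta\rho\big)\ge0$. For small $\e>0$ we have $v\le u$ on the boundary of the annulus. Testing with $(v-u)_+$ and using the strict convexity of $\xi\mapsto\Phi(|\xi|)$, we find $v\le u$ in the annulus. Since $v(x)=u(x)$, this gives $\na u(x)\ne0$.

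Now suppose that $u\ge t=u(x_0)$ in some ball $B_{3\e}(x_0)$. Since $h>0$, there is $y\in B_\e(x_0)$ with $u(y)>t$. A point of $\{u=t\}$ nearest to $y$ is then a local minimum point, and it belongs to $\RR$. This is a contradiction.
\end{proof}

For $x\in\RR$ we set $\gamma_x(s)=\exp_x(-s\,\nu(x))$ and
\[
\tau(x)=\sup\Big\{s\ge0:\dist\big(\gamma_x(s),\{u\le u(x)\}\big)=s\Big\}\,.
\]
The equality inside the braces holds for every finite $s\le\tau(x)$. By Lemma \ref{lemma hopf} it is equivalent to $u\ge u(x)$ on $B_s(\gamma_x(s))$, so $\tau$ is upper semicontinuous on $\RR$. We set $\tau=0$ outside $\RR$.

Let $J(x,s)$ be the Jacobian of the $C^1$ map $(x,s)\mapsto\gamma_x(s)$, defined on $\Sigma_t\times\R$. There are no focal points along $\gamma_x$ before $\tau(x)$. The Heintze--Karcher comparison theorem \cite{HK} therefore gives
\begin{equation}\label{hk jacobian}
s\,H(x)\le n-1\,,\qquad J(x,s)\le\Big(1-\frac{s\,H(x)}{n-1}\Big)^{n-1}\qquad\mbox{for $0\le s\le\tau(x)$}\,.
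\end{equation}
If the second inequality is an equality on an interval $[0,s_0)$, then along this part of $\gamma_x$ the curvature operator $R(\cdot,\gamma_x')\gamma_x'$ vanishes, and the Jacobi fields of the normal variation are $1-sH(x)/(n-1)$ times parallel fields. Integrating \eqref{hk jacobian} we obtain
\begin{equation}\label{hk}
H_+(x)\int_0^{\tau(x)}J(x,s)\,ds\le\frac{n-1}n\,,
\end{equation}
where the left-hand side is understood to be zero if $H(x)\le0$.

\section{Proof of the main theorem}

In Section \ref{section minima} we derive the differential inequality for the minima of $u$ over balls. We integrate it with respect to the radius in Section \ref{section pointwise}, and with respect to the center in Section \ref{section local poho}. Section \ref{section poincare} contains a Poincar\'e-type estimate used to control cut-off errors, and Section \ref{section proof} concludes the proof of Theorem \ref{thm main}. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$, on the exponents $p_i$, $q_i$, and on $\vartheta$.

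\subsection{Minima over balls}\label{section minima}
Let $u$ satisfy \eqref{super}. For $y\in M$ and $r\ge0$ we set
\[
U(y,r)=\min_{\overline{B_r(y)}}u\,,\qquad\CC(y,r)=\big\{x\in\overline{B_r(y)}:u(x)=U(y,r)\big\}\,,
\]
with $U(y,0)=u(y)$. The function $U$ is locally Lipschitz. We omit $y$ from the notation when it is fixed.

\begin{proposition}\label{prop minima}
Let $y\in M$.

\medskip
\noindent (i) $U$ is strictly decreasing in $r$. If $r>0$ and $x\in\CC(y,r)$, then $x\in\RR$, $y=\gamma_x(r)$, and $r\le\tau(x)$.

\medskip
\noindent (ii) $U$ is locally semiconcave on $(0,\infty)$. If $-W$ denotes its right derivative, then $W(r)\ge w(x)>0$ for every $x\in\CC(y,r)$, and $W(0^+)=|\na u(y)|$.

\medskip
\noindent (iii) For almost every $r>0$ and every $x\in\CC(y,r)$, we have $W(r)=w(x)$ and
\begin{equation}\label{ode}
h(x)\le A'(W(r))\,W'(r)+A(W(r))\,H(x)\,.
\end{equation}

\noindent (iv) With $\beta=2^{(n-1)/(p-1)}$, we have $r\,W(r)\le\beta\,U(r)$ for every $r>0$. In particular, $r^\beta U(r)$ is non-decreasing.
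\end{proposition}

\begin{proof}
{\it Step one}: Since $u$ has no local minimum, $u>U(r)$ in the open ball $B_r(y)$. Hence $U$ is strictly decreasing, and $\CC(y,r)$ is the set of points of $\{u\le U(r)\}$ nearest to $y$. These points are at distance $r$ from $y$, and they lie in $\RR$ by Lemma \ref{lemma hopf}.

Let $x\in\CC(y,r)$, and let $\sigma:\R\to M$ be a unit speed geodesic with $\sigma(0)=y$ and $\sigma(r)=x$. Any curve leaving $x$ with a velocity $e$ such that $\langle e,\sigma'(r)\rangle<0$ enters $B_r(y)$, so $\langle\na u(x),e\rangle\ge0$. It follows that $\sigma'(r)=\nu(x)$. This proves (i).

\medskip
\noindent{\it Step two}: With $x$ and $\sigma$ as above,
\begin{equation}\label{touch}
U(s)\le u(\sigma(s))\qquad\forall s\ge0\,,\qquad\mbox{with equality at $s=r$}\,.
\end{equation}
As $r$ ranges over a compact subinterval of $(0,\infty)$, the union of the sets $\CC(y,r)$ is a compact subset of $\RR$. The functions $u\circ\sigma$ thus have uniformly bounded second derivatives on intervals of fixed length around $r$, and $U$ is locally semiconcave.

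By \eqref{touch}, $W(r)\ge w(x)$, with equality if $U$ is differentiable at $r$. Since $W$ is right-continuous and $\na u$ is continuous, we get $W(0^+)=|\na u(y)|$. At almost every $r$ the function $W$ is differentiable, and there \eqref{touch} gives
\begin{equation}\label{second order}
-W'(r)\le\na^2u(\nu,\nu)(x)=-\pa_\nu w(x)\,.
\end{equation}
Together with \eqref{split}, this proves \eqref{ode}.

\medskip
\noindent{\it Step three}: By semiconcavity, each of the functions $W$, $E(W)$ and $r^{n-1}A(W)$ is locally the sum of a non-decreasing function and a linear one. Therefore
\begin{equation}\label{ftc}
\int_a^b\psi'(r)\,dr\le\psi(b)-\psi(a)\qquad\mbox{for $0<a<b$}\,,
\end{equation}
whenever $\psi$ is one of these functions and $\psi'$ is its pointwise derivative. By (i) and \eqref{hk jacobian} we have $H\le(n-1)/r$ on $\CC(y,r)$, so \eqref{ode} implies
\begin{equation}\label{flux}
\big(r^{n-1}A(W)\big)'\ge r^{n-1}\max_{\CC(y,r)}h>0\qquad\mbox{for a.e. $r>0$}\,.
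\end{equation}
Hence $r^{n-1}A(W)$ is increasing. For $s\in[r,2r]$ we deduce that
\[
A(W(s))\ge2^{1-n}A(W(r))\ge A(W(r)/\beta)\,.
\]
Since $u>0$, we conclude that $U(r)\ge\int_r^{2r}W\ge r\,W(r)/\beta$.
\end{proof}

For $r>0$ and $t=U(y,r)$ we now define
\begin{equation}\label{kappa}
\kappa(y,t)=\max_{x\in\CC(y,r)}A(w(x))\,H_+(x)\,.
\end{equation}
The radius $r$ depends continuously on $(y,t)$, and $A(w)H_+$ is continuous on $\RR$. Hence $\kappa$ is upper semicontinuous on $\{(y,t):\inf u<t<u(y)\}$.

\subsection{A pointwise bound on the energy density}\label{section pointwise}
Let $u=(u_1,\dots,u_N)$ solve \eqref{system}, where the $A_i$ are admissible and $F$ is a cooperative potential. Condition \eqref{sub system} will not be used until Section \ref{section proof}. The objects associated with $A_i$ and $u_i$ carry the index $i$, and we write $U=(U_1,\dots,U_N)$ and
\[
P=F(u)+\sum_iE_i(|\na u_i|)\,.
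\]

\begin{proposition}\label{prop pointwise}
For every $y\in M$ we have $U(y,r)\to0$ as $r\to\infty$. Moreover, for every $r>0$,
\begin{equation}\label{tail}
F(U(y,r))+\sum_iE_i(W_i(y,r))\le C\sum_iK_i\Big(\frac{U_i(y,r)}r\Big)\,,
\end{equation}
and
\begin{equation}\label{pointwise}
P(y)\le\sum_i\int_{U_i(y,r)}^{u_i(y)}\kappa_i(y,t)\,dt+C\sum_iK_i\Big(\frac{U_i(y,r)}r\Big)\,.
\end{equation}
\end{proposition}

\begin{proof}
If $x_i\in\CC_i(y,r)$, then $u_i(x_i)=U_i(r)$ and $u_j(x_i)\ge U_j(r)$ for $j\ne i$. By \eqref{coop},
\begin{equation}\label{use coop}
\pa_iF(u(x_i))\ge\pa_iF(U(r))\,.
\end{equation}
Suppose that $U_i(r)$ has a positive limit as $r\to\infty$. Then so does $\pa_iF(U(r))$, and \eqref{flux} gives $A_i(W_i(r))\to\infty$. This contradicts Proposition \ref{prop minima}(iv). Thus $U(r)\to0$.

We multiply \eqref{ode} by $W_i=-U_i'$, use \eqref{use coop}, and sum over $i$. For almost every $r$, and any choice of $x_i\in\CC_i(y,r)$, we obtain
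\begin{equation}\label{energy ode}
-\frac d{dr}\Big(F(U)+\sum_iE_i(W_i)\Big)\le\sum_iK_i(W_i)\,H_i(x_i)\,.
\end{equation}
The quantity in parentheses tends to $P(y)$ as $r\to0^+$, and to $0$ as $r\to\infty$.

Let us integrate \eqref{energy ode} over $(r,\infty)$. We use \eqref{ftc}, together with the bounds $H_i\le(n-1)/s$ on $\CC_i(y,s)$ and $W_i(s)\le\beta_iU_i(r)/s$ for $s\ge r$. By \eqref{growth}, the left-hand side of \eqref{tail} is then at most
\[
(n-1)\sum_i\int_r^\infty K_i\Big(\frac{\beta_i\,U_i(r)}s\Big)\frac{ds}s\le C\sum_iK_i\Big(\frac{U_i(r)}r\Big)\,.
\]
Next we integrate \eqref{energy ode} over $(0,r)$. This time we use $K_i(W_i)H_i(x_i)\le W_i\,\kappa_i(y,U_i)$ and the change of variables $t=U_i(s)$. The result, combined with \eqref{tail}, is \eqref{pointwise}.
\end{proof}

\subsection{The localized Pohozaev inequality}\label{section local poho}
Given a continuous function $\vphi:M\to[0,1]$ and $r>0$, we set
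\[
\vphi_i^r(x)=\max\Big\{\vphi(z):d(z,x)\le\min\{r,\tau_i(x)\}\Big\}\,.
\]

\begin{proposition}\label{prop local poho}
For every such $\vphi$ and $r$,
\begin{equation}\label{local poho}
\int_M\vphi\,P\le\frac{n-1}n\sum_i\int_M\vphi_i^r\,K_i(|\na u_i|)+C\sum_i\int_M\vphi(y)\,K_i\Big(\frac{U_i(y,r)}r\Big)\,dy\,.
\end{equation}
\end{proposition}

\begin{proof}
Fix $i$ and drop it from the notation. For $t>0$ let
\[
D_t=\{y\in M:U(y,r)<t<u(y)\}\,.
\]
If $y\in D_t$, then $t=U(y,s)$ for some $s\in(0,r)$. By Proposition \ref{prop minima}(i) and \eqref{kappa}, there is $x\in\Sigma_t$ with
\[
y=\gamma_x(s)\,,\qquad s\le\tau(x)\,,\qquad\kappa(y,t)=A(w(x))\,H_+(x)\,.
\]
The area formula and \eqref{hk} thus give
\begin{equation}\label{area}
\begin{split}
\int_{D_t}\vphi(y)\,\kappa(y,t)\,dy&\le\int_{\Sigma_t}A(w)\,H_+\int_0^{\min\{r,\tau(x)\}}\vphi(\gamma_x(s))\,J(x,s)\,ds\,d\HH^{n-1}(x)\\
&\le\frac{n-1}n\int_{\Sigma_t}\vphi^r\,A(w)\,d\HH^{n-1}\,.
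\end{split}
\end{equation}
We integrate in $t$. By Fubini's theorem and the coarea formula,
\[
\int_M\vphi(y)\int_{U(y,r)}^{u(y)}\kappa(y,t)\,dt\,dy\le\frac{n-1}n\int_M\vphi^r\,K(|\na u|)\,.
\]
Summing over $i$ and using \eqref{pointwise}, we obtain \eqref{local poho}.
\end{proof}

\subsection{A Poincar\'e-type estimate}\label{section poincare}
The next lemma controls $u$ on a ball in terms of its gradient and its minimum. It follows from the usual De Giorgi iteration.

\begin{lemma}\label{lemma poincare}
If $u$ satisfies \eqref{super}, $y\in M$, $\ell>0$ and $B=B_{2\ell}(y)$, then
\[
\int_BK\Big(\frac u\ell\Big)\le C\int_BK(|\na u|)+C\,|B|\,K\Big(\frac{U(y,\ell)}\ell\Big)\,.
\]
\end{lemma}

\begin{proof}
{\it Step one}: Let $t=4\,U(y,\ell)$. We claim that
\begin{equation}\label{density}
|B\cap\{u<t\}|\ge c\,|B|\,.
\end{equation}
For $j\ge0$ set
\[
t_j=\frac t2(1+2^{-j})\,,\qquad\ell_j=\ell\,(1+2^{-j})\,,\qquad D_j=B_{\ell_j}(y)\cap\{u<t_j\}\,.
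\]
Let $\eta$ be a Lipschitz cut-off function, equal to $1$ on $B_{\ell_{j+1}}(y)$ and to $0$ outside $B_{\ell_j}(y)$, with $|\na\eta|\le2^{j+1}/\ell$. Set $\zeta=\eta^q(t_j-u)_+$ and $b=2^{j+1}q\,t/\ell$. Testing \eqref{super} with $\zeta$ gives
\[
\int_{D_j}\eta^qK(|\na u|)\le\int_{D_j}b\,\eta^{q-1}A(|\na u|)\,.
\]
Where $\eta|\na u|\ge2b$, the last integrand is at most $\eta^qK(|\na u|)/2$. Elsewhere it is at most $b\,A(\eta|\na u|)\le K(2b)/2$. Therefore
\[
\int_{D_j}\eta^qK(|\na u|)\le K(2b)\,|D_j|\,.
\]
Since $|\na u|\le2b+K(|\na u|)/A(2b)$, we deduce that $\int_B|\na\zeta|\le5b\,|D_j|$.

Now $\zeta\le t\,1_{D_j}$, and $\zeta\ge2^{-j-2}t$ on $D_{j+1}$. By \eqref{sobolev}, the numbers $Y_j=|D_j|/|B|$ satisfy
\[
Y_{j+1}\le\big(C\,4^j\,Y_j\big)^{n/(n-1)}\,.
\]
If $Y_0$ is smaller than a suitable $c$, then $Y_j\to0$, and so $u\ge t/2=2\,U(y,\ell)$ on $\overline{B_\ell(y)}$. This is impossible, and \eqref{density} follows.

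\medskip
\noindent{\it Step two}: Let $v=(u-t)_+/\ell$. By \eqref{density}, $\Phi(v)$ vanishes on a fixed fraction of $B$. Hence \eqref{sobolev}, \eqref{growth} and \eqref{young} give
\[
\int_BK(v)\le q\int_B\Phi(v)\le C\int_BA(v)\,|\na u|\le\frac12\int_BK(v)+C\int_BK(|\na u|)\,.
\]
The lemma follows, since $K(u/\ell)\le C\,K(v)+C\,K(t/\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}\label{section proof}
Suppose that $u$ solves \eqref{system}. Increasing $\vartheta$ if necessary, we can assume that $\theta_i=\vartheta\,p_i^*\in(p_i,p_i^*)$ for every $i$. Fix $o\in M$, write $B_\rho=B_\rho(o)$, and for $\rho,R>0$ set $m_i=U_i(o,R)$ and
\[
\EE(\rho)=\int_{B_\rho}\Big(F(u)+\sum_iK_i(|\na u_i|)\Big)\,,\qquad\omega(R)=|B_R|\sum_iK_i\Big(\frac{m_i}R\Big)\,.
\]
We shall prove that
\begin{equation}\label{goal}
\lim_{R\to\infty}\omega(R)=0\,,\qquad\EE(R)\le C\,\omega(R)\quad\forall R>0\,.
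\end{equation}
Since $F(u)>0$, this is a contradiction.

\medskip
\noindent{\it Step one}: We show that $\omega(R)\to0$. In this step constants may also depend on $F$ and on the $A_i$. By \eqref{sub system}, for every $s$ the function
\[
\lambda\mapsto\lambda^{-1}F\big(\lambda^{1/\theta_1}s_1,\dots,\lambda^{1/\theta_N}s_N\big)
\]
is non-increasing. As $F$ is positive away from the origin, it follows that
\[
F(s)\ge c\sum_is_i^{\theta_i}\qquad\mbox{whenever}\quad\sum_is_i^{\theta_i}\le1\,.
\]
By Proposition \ref{prop pointwise}, $m_i\to0$ as $R\to\infty$. Also, $K_i(t)\le K_i(1)\,t^{p_i}$ for $t\le1$. Thus, for large $R$, \eqref{tail} gives
\[
\sum_im_i^{\theta_i}\le C\sum_i\Big(\frac{m_i}R\Big)^{p_i}\,.
\]
Define $\alpha_i$ by $1/\alpha_i=1/p_i-1/\theta_i$. By Young's inequality, $(m_i/R)^{p_i}\le\e\,m_i^{\theta_i}+C(\e)R^{-\alpha_i}$ for every $\e>0$. Taking $\e$ small we find
\[
\omega(R)\le C\,R^n\sum_i\Big(\frac{m_i}R\Big)^{p_i}\le C\sum_iR^{n-\alpha_i}\,.
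\]
Since $\theta_i<p_i^*$, we have $\alpha_i>n$, and the claim follows.

\medskip
\noindent{\it Step two}: Let $y\in B_{3R}$ and $0<\ell\le R$. Since $B_R\subset B_{4R}(y)$, Proposition \ref{prop minima}(iv) gives
\[
U_i(y,\ell)\le(4R/\ell)^{\beta_i}\,U_i(y,4R)\le(4R/\ell)^{\beta_i}\,m_i\,.
\]
Hence, with $a=\max_iq_i(\beta_i+1)$,
\begin{equation}\label{macro}
K_i\Big(\frac{U_i(y,\ell)}\ell\Big)\le C\Big(\frac R\ell\Big)^aK_i\Big(\frac{m_i}R\Big)\,.
\end{equation}

Now let $R\le\rho<\rho'\le2R$ and $\delta\in(0,1/4)$, and set
\[
r=\frac{\rho'-\rho}3\,,\qquad\ell=\delta\,r\,,\qquad Z=\delta\,\EE(\rho')+\Big(\frac R\ell\Big)^a\omega(R)\,.
\]
Let $\vphi:M\to[0,1]$ be $(1/r)$-Lipschitz, equal to $1$ on $B_\rho$ and to $0$ outside $B_{\rho+r}$. In the next two steps we compare the quantities
\[
X=\int_M\vphi\,F(u)\,,\qquad Y=\sum_i\frac1{p_i^*}\int_M\vphi\,K_i(|\na u_i|)\,.
\]
The constants will not depend on $\delta$.

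\medskip
\noindent{\it Step three}: We show that
\begin{equation}\label{XY}
X\le Y+C\,Z\,.
\end{equation}
The function $\vphi_i^r$ vanishes outside $B_{\rho'}$. Let $x\in B_{\rho'}$. If $\tau_i(x)\le\ell$, then $\vphi_i^r(x)\le\vphi(x)+\delta$. If $\tau_i(x)>\ell$, then $x\in\CC_i(y,\ell)$ for the point $y=\exp_x(-\ell\,\nu_i(x))\in B_{3R}$, and by Proposition \ref{prop minima}(ii) and (iv),
\[
|\na u_i(x)|\le W_i(y,\ell)\le\beta_i\,\frac{U_i(y,\ell)}\ell\,.
\]
In both cases, by \eqref{macro},
\[
\vphi_i^r\,K_i(|\na u_i|)\le(\vphi+\delta)\,K_i(|\na u_i|)+C\Big(\frac R\ell\Big)^aK_i\Big(\frac{m_i}R\Big)\qquad\mbox{on $B_{\rho'}$}\,.
\]
The last term of \eqref{local poho} is also controlled by \eqref{macro}, applied with $r$ in place of $\ell$. Since $|B_{2R}|\le2^n|B_R|$, Proposition \ref{prop local poho} yields
\[
\int_M\vphi\,P\le\frac{n-1}n\sum_i\int_M\vphi\,K_i(|\na u_i|)+C\,Z\,.
\]
This implies \eqref{XY}, because $E_i\ge(1-1/p_i)K_i$ and
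\[
\frac{n-1}n-\Big(1-\frac1{p_i}\Big)=\frac1{p_i^*}\,.
\]

\medskip
\noindent{\it Step four}: We show that
\begin{equation}\label{YX}
Y\le\vartheta\,X+C\,Z\,.
\end{equation}
We test the $i$-th equation with $\vphi\,u_i$. Since $|\na\vphi|\le\delta/\ell$, \eqref{young} gives
\begin{equation}\label{test}
\int_M\vphi\,K_i(|\na u_i|)\le\int_M\vphi\,u_i\,\pa_iF(u)+\delta\int_{B_{\rho+r}}\Big(K_i(|\na u_i|)+K_i\Big(\frac{u_i}\ell\Big)\Big)\,.
\end{equation}
Let $\{y_j\}$ be a maximal $2\ell$-separated subset of $B_{\rho+r}$. The balls $B_{2\ell}(y_j)$ cover $B_{\rho+r}$ and are contained in $B_{\rho'}$. By the Bishop--Gromov theorem, their overlap is at most $5^n$. Applying Lemma \ref{lemma poincare} and \eqref{macro} to each of them, we get
\[
\int_{B_{\rho+r}}K_i\Big(\frac{u_i}\ell\Big)\le C\,\EE(\rho')+C\Big(\frac R\ell\Big)^a\omega(R)\,.
\]
So the last term of \eqref{test} is at most $CZ$. Dividing \eqref{test} by $p_i^*$, summing over $i$, and using \eqref{sub system}, we obtain \eqref{YX}.

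\medskip
\noindent{\it Step five}: Since $\vartheta<1$, \eqref{XY} and \eqref{YX} imply $X+Y\le CZ$. Therefore
\[
\EE(\rho)\le C_0\,\delta\,\EE(\rho')+C_0\Big(\frac R{\delta\,(\rho'-\rho)}\Big)^a\omega(R)\qquad\mbox{for $R\le\rho<\rho'\le2R$}\,,
\]
with $C_0$ independent of $\delta$. Fix $\delta$ so that $C_0\delta\le2^{-a-1}$, and iterate along the radii $\rho_j=(2-2^{-j})R$. For every $k\ge1$ we find
\[
\EE(R)\le2^{-k(a+1)}\,\EE(2R)+C\,\omega(R)\sum_{j=0}^{k-1}2^{-j(a+1)}\,2^{(j+1)a}\,.
\]
As $\EE(2R)$ is finite, letting $k\to\infty$ gives $\EE(R)\le C\,\omega(R)$. This proves \eqref{goal}, and with it Theorem \ref{thm main}.\qed

\section{Proof of Theorem \ref{thm poho}}

Here $N=1$, $K(t)=t^p$, and $P=F(u)+(1-1/p)|\na u|^p$.

\medskip
\noindent{\it Step one}: We prove \eqref{poho ineq}. Letting $r\to\infty$ in \eqref{pointwise}, we have
\begin{equation}\label{global pointwise}
P(y)\le\int_0^{u(y)}\kappa(y,t)\,dt\qquad\forall y\in M\,.
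\end{equation}
We integrate in $y$, and use \eqref{area} with $\vphi=1$ and $r\to\infty$. This gives
\begin{equation}\label{chain}
\begin{split}
\int_MP&\le\int_M\int_0^{u(y)}\kappa(y,t)\,dt\,dy\\
&\le\int_\RR w^p\,H_+\int_0^{\tau(x)}J(x,s)\,ds\,dx\le\frac{n-1}n\int_M|\na u|^p\,,
\end{split}
\end{equation}
which is the inequality in \eqref{poho ineq}.

In particular $F(u)\in L^1(M)$. Hence, for every $t>0$, the set $\{u>t\}$ has finite volume and $|\na u|^{p-1}$ is integrable on it. We test \eqref{eq} with $\eta_R\min\{(u-t)_+,T\}$, where $\eta_R$ is a $(1/R)$-Lipschitz cut-off function equal to $1$ on $B_R(o)$. Letting $R\to\infty$ we find
\[
\int_{\{t<u<t+T\}}|\na u|^p=\int_Mf(u)\,\min\{(u-t)_+,T\}\,.
\]
Letting $T\to\infty$ and then $t\to0$, we get the identity in \eqref{poho ineq}.

If $M=\R^n$ and $u=v(|x|)$, then $v'<0$ on $(0,\infty)$, $U(y,r)=v(|y|+r)$, and $\tau(x)=|x|=(n-1)/H(x)$. All the inequalities in \eqref{chain} are then equalities. In Steps two to four we assume, conversely, that equality holds throughout \eqref{chain}.

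\medskip
\noindent{\it Step two}: We claim that, for every $x\in\RR$,
\begin{equation}\label{equality hk}
H(x)>0\,,\qquad\tau(x)=\frac{n-1}{H(x)}\,,\qquad J(x,s)=\Big(1-\frac s{\tau(x)}\Big)^{n-1}\quad\forall s\in[0,\tau(x)]\,.
\end{equation}
Equality holds in \eqref{hk} for almost every $x\in\RR$, so \eqref{equality hk} holds on a dense subset of $\RR$. If $0<s\le\tau(x)$, then $U(\gamma_x(s),s)=u(x)$, and \eqref{tail} gives $F(u(x))\le C\,(u(x)/s)^p$. Thus $\tau$ is locally bounded, and by continuity $H>0$ on all of $\RR$. Since $\tau$ is upper semicontinuous and $\tau H\le n-1$, the second relation in \eqref{equality hk} extends to all of $\RR$. The third one follows by the continuity of $J$.

\medskip
\noindent{\it Step three}: We claim that $\pa_ew=0$ on $\RR$ for every $e\perp\nu$. Otherwise, the set $G\subset\RR$ where this fails is open and non-empty. By \eqref{equality hk}, the map $(x,r)\mapsto(\gamma_x(r),u(x))$ has positive Jacobian $w(x)J(x,r)$ on the open set $\{x\in G,\,0<r<\tau(x)\}$. Its image $S\subset M\times\R$ is therefore open.

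Let $(y,t)=(\gamma_x(r),u(x))\in S$. Since $r<\tau(x)$, we have $\CC(y,r)=\{x\}$, and $\rho=d(y,\cdot)$ is smooth near $x$, with $\na\rho(x)=\nu(x)$. Choose $e\perp\nu(x)$ with $\pa_ew(x)\ne0$. For $\lambda\in\R$ set $z(\e)=\exp_x(\e(\nu+\lambda e))$, so that
\[
\rho(z(\e))=r+\e+\frac{\lambda^2\e^2}2\,\na^2\rho(e,e)+o(\e^2)\,.
\]
Assume that $W(y,\cdot)$ is differentiable at $r$. Expanding $U(y,\rho(z(\e)))\le u(z(\e))$ to second order, we get
\[
-W'(r)\le-\pa_\nu w(x)-2\lambda\,\pa_ew(x)+\lambda^2\big(\na^2u(e,e)+w\,\na^2\rho(e,e)\big)\,.
\]
A small $\lambda$ of the appropriate sign shows that \eqref{second order} is strict. Hence \eqref{energy ode} is strict as well.

For every $y$ in the projection of $S$ to $M$, this happens at almost every $r$ in some interval. So \eqref{global pointwise} is strict on a non-empty open set, which contradicts equality in \eqref{chain}. The claim is proved.

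It follows that, locally on $\RR$, $w$ is a $C^1$ function of $u$, and that the integral curves of $\nu$ are geodesics. By \eqref{split}, $H$ is locally a function of $u$. Thus $\tau$ is locally constant on each $\Sigma_t$.

\medskip
\noindent{\it Step four}: Let $o\in M$ and $0<t<u(o)$. We show that the connected component $\Omega_t$ of $\{u>t\}$ containing $o$ is isometric to a Euclidean ball.

Let $x_0\in\Sigma_t$ be a point of $\{u\le t\}$ nearest to $o$, and set $\tau_0=\tau(x_0)$ and $z_0=\gamma_{x_0}(\tau_0)$. Then $o\in B_{\tau_0}(z_0)\subset\{u>t\}$. For a unit vector $v\in T_{z_0}M$, let $x_v=\exp_{z_0}(\tau_0v)$. If $u(x_v)=t$, then $x_v\in\CC(z_0,\tau_0)\subset\Sigma_t$, and the geodesic with initial velocity $v$ is $\gamma_{x_v}$ traversed backwards. Hence the set
\[
\Theta=\big\{v:u(x_v)=t\ \mbox{and}\ \tau(x_v)=\tau_0\big\}
\]
is closed and non-empty.

If $v\in\Theta$, then $\tau=\tau_0$ on a connected neighborhood of $x_v$ in $\Sigma_t$. On this neighborhood the map $x\mapsto\gamma_x(\tau_0)$ has zero differential, by \eqref{equality hk} and the equality case of \eqref{hk jacobian}. It is thus constantly equal to $z_0$. The map $x\mapsto-\gamma_x'(\tau_0)$ into the unit sphere of $T_{z_0}M$ is then continuous and injective, with values in $\Theta$. By invariance of domain, $\Theta$ is open.

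So $\Theta$ is the whole unit sphere. Every geodesic from $z_0$ is therefore minimizing up to length $\tau_0$, and the radial curvatures vanish along it. This means that $B_{\tau_0}(z_0)$ is isometric to a Euclidean ball. Since $u=t$ on its boundary, it coincides with $\Omega_t$.

As $t$ decreases to $0$, the sets $\Omega_t$ increase to $M$. Hence $M$ is flat and simply connected, that is, $M=\R^n$. The sphere $\pa\Omega_t$ lies in $\RR$, and by Step three the level sets of $u$ near it are parallel to it. The center of $\Omega_t$ is thus locally constant in $t$, and hence constant. It does not depend on $o$ either, because any two points lie in the same $\Omega_t$ when $t$ is small. So $u$ is radial, and (i) is proved.

\medskip
\noindent{\it Step five}: If $sf(s)\le p^*F(s)$ for every $s>0$, then equality must hold in \eqref{poho ineq}, and $sf(s)=p^*F(s)$ on the range of $u$. The latter means that $f(s)=\lambda\,s^{p^*-1}$ on this range, for some $\lambda>0$. By (i), $M=\R^n$ and $u$ is a positive radial $C^1$ solution of $-\Delta_pu=\lambda\,u^{p^*-1}$. These solutions are the Aubin--Talenti functions \cite{GV}, which proves (ii).\qed

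\end{document}
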